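\documentclass{amsart}
\usepackage{amssymb, amsmath, amsthm}

\theoremstyle{plain}
\newtheorem*{main}{Main Theorem}
\newtheorem{thm}{Theorem}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{re}[thm]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\lt}{\mathfrak{t}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\OO}{O}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Con}{Con}
\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\vol}{vol}

\begin{document}
\title[ED degrees in arbitrary orthogonal representations]{ED degrees of general orbits and their unions in arbitrary orthogonal representations}
\author{Claude}
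\date{Autonomous unpublished manuscript}

\begin{abstract}
Bik and Draisma reduce the Euclidean distance degree of a group-stable variety in a polar representation to that of a linear slice. We go beyond the polar case. We give a closed formula, in terms of roots and weights, for the Euclidean distance degree of a general orbit in every orthogonal representation of a reductive group. We also prove a transfer principle for the varieties swept out by subvarieties in general position.
\end{abstract}
\maketitle

\section{Introduction}

Let $V$ be an $n$-dimensional complex vector space with a non-degenerate symmetric bilinear form $\langle-|-\rangle$, and let $X\subseteq V$ be a closed subvariety. A smooth point $x$ of $X$ is an {\em ED critical point} for $u\in V$ when $u-x\perp T_xX$. For general $u$, the number of such points is finite and constant. It is the {\em Euclidean distance degree}, or ED degree, of $X$ \cite{DHOST}.

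We study varieties that are stable under a reductive group $G$ acting orthogonally on $V$. The basic case is that of an orbit $X=Gv$. If $K$ is a compact form of $G$, then the ED degree of $X$ measures the algebraic complexity of the {\em Procrustes problem}
$$
\min_{g\in K}\|u-gv\|,
$$
that is, of computing distances in the orbit space. Our aim is to determine this number, for general $v$, in every orthogonal representation, and then to pass from orbits to larger $G$-stable varieties.\bigskip

For a small example, let $\SO_3$ act on ternary forms of degree $\ell$. When $\ell=2$, we may take $u$ and $v$ to be diagonal matrices, and the ED critical points arise by permuting the entries of $v$. So there are $6$ of them. When $\ell\geq3$, no linear subspace plays the role of the diagonal matrices. We will see that the ED degree is then $2\ell(2\ell-1)(2\ell-2)$.\bigskip

The argument for $\ell=2$ is an instance of a transfer principle. Drusvyatskiy, Lee, Ottaviani and Thomas \cite{DLOT} proved this principle for matrices, and Bik and Draisma \cite{BD} extended it to all polar representations. In the latter paper it is also shown that the required linear slice exists only in the polar case. This excludes almost all representations, in particular almost all spaces of tensors. Without polarity, the critical points are still confined to a linear space \cite{Ott}, but this does not determine their number. For ED degrees of particular orbits, see \cite{Ott,LLY}.

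A second line of work concerns the group itself. Baaijens and Draisma \cite[Section 3]{BaD} asked for a formula, in terms of highest weights, for the ED degree of $G$ in $\End(V)$. Here one counts the critical points of a {\em general} linear combination of matrix coefficients. The geometry of such functions is governed by the weight polytope, by results of Kouchnirenko \cite{Kou} for tori and of Kazarnovskii \cite{Kaz}, Kaveh \cite{Kav} and Kiritchenko \cite{Kir} for reductive groups.

For an orbit, one has to count the critical points of a {\em single} matrix coefficient $g\mapsto\langle u|gv\rangle$. This function is usually degenerate at infinity, and the weight polytope no longer determines the answer. The same difficulty arises when computing the degree of an orbit. Aluffi and Faber \cite{AF1,AF2} overcame it for binary and ternary forms by explicit blow-ups; see \cite{LPT} for equivariant versions.\bigskip

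We avoid such blow-ups by letting $u$ and $v$ vary. The graphs of the linear maps $sg$, with $g\in G$ and $s\in\CC^*$, extend to a vector bundle over a toroidal embedding of $G\times\CC^*$. The critical equations then define an equivariant Euler class, which can be computed by localisation. The fibre over $s=0$ makes no unwanted contribution to this class, because its image is isotropic for a symplectic form. The method borrows from MacPherson's graph construction \cite[Chapter 18]{Ful}, from Ginsburg's limits of Lagrangian cycles \cite{Gin}, and from Brion's use of localisation on group compactifications \cite{Bri}.\bigskip

Section~\ref{sec:main} contains the statements, and Section~\ref{sec:interlude} works out the example of ternary forms. Section~\ref{sec:stab} reduces the problem to the case of finite stabilisers. The Main Theorem is proved in Section~\ref{sec:proof} and the transfer principle in Section~\ref{sec:transfer}. In Section~\ref{sec:eval} we show that only the weights near the highest ones enter the formula, and Section~\ref{sec:examples} collects examples.

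\section{Main results}\label{sec:main}

Let $G$ be a complex reductive group of dimension $d$ and rank $r$, with identity component $G^\circ$ and Lie algebra $\g$. Let $V$ be an $n$-dimensional representation of $G$. For now, $V$ need not be orthogonal.

\begin{de}
Let $O\subseteq V$ be a closed orbit, with conormal bundle
$$
N_O=\{(p,u)\in O\times V^*\mid u(T_pO)=0\}.
$$
The class of the closure of $N_O$ in $\PP^n\times\PP^n$ has the form $\sum_j b_j[\PP^j\times\PP^{n-j}]$. Following \cite{MRWW}, we call the numbers $b_j=b_j(O)$ the {\em bidegrees} of $O$.
\end{de}

So $b_0$ is the number of critical points on $O$ of a general linear function, $b_{\dim O}$ is the degree of $O$, and $b_j=0$ for $j>\dim O$. When $V$ is orthogonal, we have $p\perp T_pO$ for all $p\in O$, and hence $b_0$ is the ED degree of $O$.\bigskip

Fix a maximal torus $T$ of $G^\circ$, with Lie algebra $\lt$, character lattice $X(T)$ and Weyl group $W$. Choose positive roots, and let $C\subseteq\lt_\RR$ be the closed dominant chamber in the real span of the cocharacters. Let $\chi_1,\dots,\chi_n$ be the weights of $V$, repeated according to multiplicity. We assume that they span $\lt^*$.

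\begin{de}
The affine hyperplanes $\chi_i=1$ cut $C$ into full-dimensional closed polyhedra, which we call {\em regions}. For a region $R$, put
$$
J(R)=\{i\mid\chi_i>1\text{ on the interior of }R\},
$$
and let $\widehat R\subseteq\lt_\RR\oplus\RR$ be the closed cone over $R\times\{1\}$. For a pointed, full-dimensional polyhedral cone $\sigma\subseteq\lt_\RR\oplus\RR$, let $\Omega_\sigma$ be the rational function given on the interior of $\sigma$ by
$$
\Omega_\sigma(x)=\int_{\sigma^\vee}e^{-l(x)}\,dl,
$$
where $X(T)\oplus\ZZ$ has covolume $1$. We set $\Omega_R(\nu)=\Omega_{\widehat R}(\nu,1)$.
\end{de}

The function $\Omega_R$ is known as the {\em canonical function}, or dual volume, of $R$ \cite{ABL}. It is determined by two standard facts \cite{ABL,Bar}. First, $\Omega_\sigma$ is additive under subdivisions of $\sigma$. Second, a simplicial cone $\sigma=\{l_0,\dots,l_r\geq0\}$ has $\Omega_\sigma=|\det(l_0,\dots,l_r)|/(l_0\cdots l_r)$.

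Let $z$ be a variable and put $\kappa(t)=t/(1+z-t)$. For $\eta,\zeta\in\lt$, define
$$
Z_R(\eta,\zeta,z)=(1+z)^r\sum_{w,w'\in W}\Omega_R(w\eta+w'\zeta)\,
\frac{\prod_{i\in J(R)}\kappa(\chi_i(w\eta))\,\kappa(z+\chi_i(w'\zeta))}{\prod_{\alpha>0}\kappa(\alpha(w\eta))\,\kappa(\alpha(w'\zeta))}.
$$
Finally, let $Z_{G,V}=\sum_RZ_R$ be the sum over all regions. For finite $G$, this sum equals $1$.

\begin{main}
Suppose that the general orbit $O$ of $G$ in $V$ is closed and has finite stabiliser $H$. Then the rational function $Z_{G,V}$ is regular at $(0,0,z)$ for all $z\neq-1$, and
$$
\sum_jb_j(O)\,z^j=\frac{\#(G/G^\circ)}{\#H}\,Z_{G,V}(0,0,z).
$$
\end{main}

\begin{re}
For connected $G$ and $z=0$, the theorem says that $Z_{G,V}(0,0,0)$ is the number of critical points of the function $g\mapsto u(gv)$ on $G$, for general $u\in V^*$ and $v\in V$.
\end{re}

\begin{re}
The summands of $Z_{G,V}$ have poles at the origin. To evaluate the sum, fix general $\eta,\zeta$ and let $\CT(R)$ be the constant term of the Laurent series $Z_R(\eps\eta,\eps\zeta,z)$ in $\eps$. Then $Z_{G,V}(0,0,z)=\sum_R\CT(R)$.
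\end{re}

For the ED degree in an orthogonal representation, no hypotheses are needed.

\begin{thm}\label{thm:orbit}
Let $V$ be any orthogonal representation of a reductive group $G$, and let $H$ be the stabiliser of a general vector. Then the Main Theorem applies to the representation $V_0=V^H$ of $G_0=N_G(H)/H$, and the ED degree of a general $G$-orbit in $V$ equals
$$
\#(G_0/G_0^\circ)\cdot Z_{G_0,V_0}(0,0,0).
$$
When $H$ is finite, the Main Theorem also applies to $V$ itself.
\end{thm}

The higher bidegrees appear when we pass to unions of orbits. Embed $V$ in $\PP^n$. For an irreducible closed subvariety $Y_0\subsetneq\PP^n$, the conormal variety $\Con(Y_0)\subseteq\PP^n\times(\PP^n)^*$ has class $\sum_k\delta_k(Y_0)[\PP^k\times\PP^{n-1-k}]$. The coefficients are the {\em polar degrees} of $Y_0$.

\begin{thm}[Transfer principle]\label{thm:transfer}
Let $V$ be any orthogonal representation of a reductive group $G$, with general orbit $O$. Let $Y_0\subseteq\PP^n$ be an irreducible closed subvariety of dimension $m<n-\dim O$, and let $Y=V\cap aY_0$ for a general $a\in\PGL_{n+1}$. Then the ED degree of the $G$-stable variety $X=\overline{GY}$ equals
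$$
\sum_{k=0}^m\delta_k(Y_0)\bigl(b_0(O)+\dots+b_k(O)\bigr).
$$
\end{thm}

\begin{re}
For trivial $G$, this is the familiar expression of a generic ED degree as a sum of polar degrees \cite{DHOST}. In \cite{BD}, the representation is special and the generating variety is arbitrary. Here the representation is arbitrary and the generating variety is in general position. We make no claim about $Y$ in special position. Also, when $H$ is infinite, our formulas give $b_0(O)$ but not the higher bidegrees.
\end{re}

The Main Theorem has the following qualitative consequence.

\begin{thm}\label{thm:poly}
Let $G$ be connected, semisimple and simply connected, and fix a non-empty set $\{\varpi_i\mid i\in I\}$ of fundamental weights. Consider the irreducible representations with highest weight $\sum_{i\in I}a_i\varpi_i$, where all $a_i\geq2d$, that satisfy the hypotheses of the Main Theorem. For these, each number $\#H\cdot b_j(O)$ is a polynomial of degree at most $d$ in the $a_i$.
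\end{thm}

It also contains the answer to the question of Baaijens and Draisma. This special case can alternatively be deduced from \cite{Kav,Kir}.

\begin{thm}\label{thm:group}
Let $G\subseteq\OO(V)$ be reductive, and let
$$
R_0=\{\nu\in C\mid\lambda(\nu)\leq1\text{ for every highest weight $\lambda$ of $V$}\}.
$$
Then the ED degree of $G$ in $\End(V)$, with the trace form, is the value of $\#(G/G^\circ)\CT(R_0)$ at $z=0$.
\end{thm}

\section{Interlude: the best rotation between two ternary forms}\label{sec:interlude}

Let $u$ and $v$ be general real ternary forms of degree $\ell\geq2$, and measure distances with a rotation-invariant inner product. We look for the rotation $g$ that brings $gv$ closest to $u$. How many complex solutions do the critical equations have?

Take $G=\SO_3$ and use the positive root as the coordinate $\nu$ on $\lt$. Then $C=[0,\infty)$ and $W=\{\pm1\}$. The weights are $k\nu$ with $|k|\leq\ell$, and $\ell\nu$ has multiplicity one. We set $z=0$.

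The first region is $R_0=[0,1/\ell]$. Here $J(R_0)$ is empty and $\Omega_{R_0}=1/(\nu(1-\ell\nu))$. The summand with $w=w'=1$ is
$$
\frac{(1-\eta)(1-\zeta)}{\eta\zeta(\eta+\zeta)(1-\ell\eta-\ell\zeta)},
\quad\text{whose degree-zero part is}\quad
(\ell^3-\ell^2)\frac{(\eta+\zeta)^2}{\eta\zeta}+\ell.
$$
Summing over the four sign changes gives $\CT(R_0)=8\ell^3-8\ell^2+4\ell$.

The next region is $R_1=[1/\ell,1/(\ell-1)]$, for which $J(R_1)$ consists of the highest weight alone. We have $\Omega_{R_1}(0)=-\ell+(\ell-1)=-1$, and $\kappa(\ell\eta)/\kappa(\eta)$ takes the value $\ell$ at $\eta=0$. So $\CT(R_1)=-4\ell^2$.

For every later region $R$, the function $\Omega_R$ is regular at $0$ and $\#J(R)\geq2$, so that $\CT(R)=0$. Hence the number of critical rotations is
$$
8\ell^3-12\ell^2+4\ell=2\ell(2\ell-1)(2\ell-2).
$$
For $\ell\geq3$ the general stabiliser is trivial, so this is the ED degree of the orbit. For $\ell=2$ the stabiliser has order $4$, and we recover the ED degree $24/4=3!$ from \cite[Section 3]{BD}.

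\section{Infinite versus finite stabilisers}\label{sec:stab}

In this section $V$ is orthogonal. Invariance of the form gives
\begin{equation}\label{eq:sym}
v\perp\g v\qquad\text{and}\qquad u\perp\g v\iff v\perp\g u
\end{equation}
for all $u,v\in V$. We need the following result of Luna.

\begin{prop}\label{prop:luna}
There are a reductive subgroup $H$ of $G$ and a $G$-stable dense open subset $V^{\rm pr}$ of $V$ with the following properties. For each $v\in V^{\rm pr}$, the orbit $Gv$ is closed, the stabiliser $G_v$ is conjugate to $H$, and $G_v$ acts trivially on $(\g v)^\perp\cong(V/\g v)^*$.
\end{prop}
\begin{proof}
General orbits are closed by \cite{Lu72}. The rest follows from the slice theorem \cite{Lu73}.
\end{proof}

The next proof combines the reduction of Luna and Richardson \cite{LR} with the way critical points are located in \cite[Section 5]{BD}.

\begin{proof}[Proof of Theorem~\ref{thm:orbit}, given the Main Theorem]
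Since $H$ is reductive, so is $G_0$, and the form is non-degenerate on $V_0$. The points of $V_0\cap V^{\rm pr}$ have stabiliser exactly $H$, so their stabilisers in $G_0$ are trivial. By Proposition~\ref{prop:luna}, the Main Theorem therefore applies to $V_0$. It also applies to $V$ when $H$ is finite.

As $GV_0$ is dense in $V$, it now suffices to show that, for $u,v\in V_0\cap V^{\rm pr}$, the ED critical points for $u$ on $Gv$ and on $G_0v$ coincide. Let $p\in Gv$ be critical. Then $p\perp\g u$ by \eqref{eq:sym}, so $p$ is fixed by $G_u=H$. Hence $G_p=H$ and $p\in G_0v$.

Conversely, let $p$ be critical on $G_0v$. The $H$-module $\g p$ is the sum of $\g^Hp$ and of non-trivial irreducible modules. The first is tangent to $G_0v$ and the others are perpendicular to $V_0$. So $u\perp\g p$, and $p$ is critical on $Gv$.
\end{proof}

\section{Proof of the Main Theorem}\label{sec:proof}

A general $G$-orbit is a disjoint union of $[G:G^\circ H]$ translates of a general $G^\circ$-orbit, whose stabiliser is $H\cap G^\circ$. So we may assume that $G$ is connected. Let $V^{\rm st}$ be the dense open set of vectors with closed orbit and finite stabiliser.

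Put $\widetilde G=G\times\CC^*$ and $\widetilde T=T\times\CC^*$, and write $s$ for the coordinate on $\CC^*$. We identify the character $(t,s)\mapsto\chi(t)^{-1}s^k$ of $\widetilde T$ with the linear function
$$
(\nu,m)\mapsto\chi(\nu)+km
$$
on $\lt_\RR\oplus\RR$. The cones $\widehat R$ are pointed because the weights span $\lt^*$, and they define a fan with support $C\times\RR_{\geq0}$. Choose a smooth fan $\Sigma$ refining it. Let $S$ be the corresponding toric variety for $\widetilde T$, and let $o_\sigma\in S$ be the fixed point belonging to a maximal cone $\sigma$. Let $U$ and $U^-$ be the unipotent subgroups of $G$ given by the positive and the negative roots.

\begin{prop}\label{prop:M}
There is a smooth $(\widetilde G\times\widetilde G)$-variety $M$, containing $\widetilde G$ as a dense open orbit, such that:
\begin{itemize}
\item[(i)] $M$ has finitely many orbits, and $D=M\setminus\widetilde G$ is a simple normal crossing divisor;
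\item[(ii)] the multiplication map $U^-\times\widetilde T\times U\to\widetilde G$ extends to an open embedding $U^-\times S\times U\to M$, whose image meets every orbit and under which $D$ pulls back to $U^-\times(S\setminus\widetilde T)\times U$;
\item[(iii)] the fixed points of $\widetilde T\times\widetilde T$ are the $(W\times W)$-translates of the points $o_\sigma$, and these translates are pairwise distinct; and
\item[(iv)] $s$ extends to a proper morphism $M\to\CC$.
\end{itemize}
\end{prop}
\begin{proof}
The fan $\Sigma$ and its mirror image under $m\mapsto-m$ together form a smooth subdivision of a Weyl chamber of $\widetilde G$. Such a subdivision defines a smooth complete toroidal embedding $\overline M$ of $\widetilde G$, for which the analogues of (i)--(iii) hold. See \cite[Section 6.2]{BK} and \cite[Section 3.1 and Appendix]{Bri}. Since $m$ does not change sign on any cone, $s$ extends to a morphism to $\PP^1$ on the chart in (ii). By equivariance, it extends to all of $\overline M$. Take $M=s^{-1}(\CC)$.
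\end{proof}

Let $e_1,\dots,e_n$ be a basis of $V$ consisting of vectors of weights $\chi_1,\dots,\chi_n$.

\begin{lm}\label{lm:graph}
The graphs $E_{(g,s)}=\{(v,sgv)\mid v\in V\}$ extend to an equivariant subbundle $E$ of the trivial bundle $M\times(V\oplus V)$. If $\sigma\subseteq\widehat R$, then the fibre of $E$ at $o_\sigma$ is spanned by the $(e_i,0)$ with $i\notin J(R)$ and the $(0,e_i)$ with $i\in J(R)$.
\end{lm}
\begin{proof}
The character $\gamma_i=s\chi_i(t)$ corresponds to the function $m-\chi_i(\nu)$. So on the affine chart of $S$ given by $\sigma$, the function $\gamma_i$ is regular for $i\notin J(R)$, and $\gamma_i^{-1}$ is regular for $i\in J(R)$. These functions vanish at $o_\sigma$. The vectors $(e_i,\gamma_ie_i)$ for $i\notin J(R)$ and $(\gamma_i^{-1}e_i,e_i)$ for $i\in J(R)$ extend the family of graphs over this chart. Thus the equivariant rational map from $M$ to the Grassmannian is regular on $U^-\times S\times U$. The translates of this open set cover $M$.
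\end{proof}

Write points of $V\oplus V$ as $(v,p)$ and points of $V^*\oplus V^*$ as $(\xi,u)$, and pair them by $u(p)-\xi(v)$. Let $E^\perp$ be the annihilator of $E$, and let $F$ be the total space of $E\oplus E^\perp$. It is smooth of dimension $d+1+2n$. Over $(g,s)\in\widetilde G$ it is given by
$$
p=sgv,\qquad\xi=s\,u\circ g.
$$
By Proposition~\ref{prop:M}(iv), the map
$$
\pi=(s,v,p,\xi,u)\colon F\to A:=\CC\times V\times V\times V^*\times V^*
$$
is proper.

Consider the one-form $\theta=u(dp)-\xi(dv)$ on $A$. Its pull-back to $F$ vanishes along the fibres of $F\to M$, so it is a section $\mu$ of the pull-back of $\Omega^1_M$. By Proposition~\ref{prop:M}(ii), the section $ds/s$ of $\Omega^1_M(\log D)$ vanishes nowhere. Hence
$$
Q=\Omega^1_M(\log D)\big/\langle ds/s\rangle
$$
is a vector bundle of rank $d$. Let $\bar\mu$ be the image of $\mu$ in the pull-back of $Q$ to $F$, and let $\Gamma\subseteq F$ be the zero scheme of $\bar\mu$.

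We let $(g_1,g_2,c_1,c_2)\in G\times G\times\CC^*\times\CC^*$ act by
\begin{gather*}
(g,s)\mapsto(g_2gg_1^{-1},\,c_1s),\\
(v,p,\xi,u)\mapsto(g_1v,\ c_1g_2p,\ c_1c_2\,\xi\circ g_1^{-1},\ c_2\,u\circ g_2^{-1}).
\end{gather*}
This action preserves $F$ and multiplies $\theta$ by $c_1c_2$. We twist the natural action on $Q$ by the character $c_1c_2$, so that $\bar\mu$ is an invariant section. Write elements of the Lie algebra of the maximal torus $T\times T\times\CC^*\times\CC^*$ as $(\eta,-\zeta,\tau,z)$, and put $h=\tau+z$. The weights of the coordinate axes of $A$ are then as follows:
$$
\begin{array}{c|c|c|c|c}
s&v_i&p_i&\xi_i&u_i\\\hline
\tau&\chi_i(\eta)&\tau-\chi_i(\zeta)&h-\chi_i(\eta)&z+\chi_i(\zeta)
\end{array}
$$
In the equivariant Chow group \cite{EG1} of $A$ for this torus, we have
$$
\pi_*\bigl(c_d(Q)\cap[F]\bigr)=P(\eta,\zeta,\tau,z)\,[A]
$$
for a unique polynomial $P$. We compute $P$ in two ways.

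\begin{lm}\label{lm:local}
We have
$$
P(\eta,\zeta,1,z)=Z_{G,V}(\eta,\zeta,z)\prod_{i=1}^n\bigl(1+z-\chi_i(\eta)\bigr)\bigl(1-\chi_i(\zeta)\bigr).
$$
\end{lm}
\begin{proof}
Let $Q'$ be the quotient of the trivial bundle on $M$ with fibre $V\oplus V\oplus V^*\oplus V^*$ by $E\oplus E^\perp$. The class of $F$ in that trivial bundle is $c_{2n}(Q')$. So
$$
P\,[\CC]=s_*\bigl(c_d(Q)c_{2n}(Q')\cap[M]\bigr).
$$
Each fixed point $o$ of $M$ pushes forward to $[0]=\tau[\CC]$. The localisation theorem \cite{EG2} therefore gives
$$
P=\tau\sum_o\frac{c_d(Q_o)\,c_{2n}(Q'_o)}{c_{d+1}(T_oM)}.
$$

Take $o=o_\sigma$ with $\sigma\subseteq\widehat R$, and use the chart $U^-\times S\times U$. The tangent weights along $U^-$ are the $\alpha(\zeta)$ with $\alpha>0$, and those along $U$ are the $\alpha(\eta)$. Those along $S$ are the values at $(\eta+\zeta,\tau)$ of the primitive generators of $\sigma^\vee$. Hence
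$$
\frac1{c_{d+1}(T_oM)}=\frac{\Omega_\sigma(\eta+\zeta,\tau)}{\prod_{\alpha>0}\alpha(\eta)\alpha(\zeta)}.
$$
The logarithmic cotangent bundle of $S$ has a frame of invariant forms, so
$$
c_d(Q_o)=h^r\prod_{\alpha>0}\bigl(h-\alpha(\eta)\bigr)\bigl(h-\alpha(\zeta)\bigr).
$$
By Lemma~\ref{lm:graph}, the fibre of $F$ over $o$ is given by $p_i=\xi_i=0$ for $i\notin J(R)$ and by $v_i=u_i=0$ for $i\in J(R)$. So
$$
c_{2n}(Q'_o)=\prod_{i\notin J(R)}\bigl(h-\chi_i(\eta)\bigr)\bigl(\tau-\chi_i(\zeta)\bigr)\prod_{i\in J(R)}\chi_i(\eta)\bigl(z+\chi_i(\zeta)\bigr).
$$
The terms for the translates of $o_\sigma$ arise by replacing $(\eta,\zeta)$ with $(w\eta,w'\zeta)$. The product in the statement of the lemma is invariant under these replacements. Now set $\tau=1$ and use that $\sum_{\sigma\subseteq\widehat R}\Omega_\sigma=\Omega_{\widehat R}$.
\end{proof}

For the second computation, we study $\Gamma$. Let $\Gamma_0$ be the subset of $\Gamma$ where $s=0$, and let $\Gamma_1$ be the open subscheme where $s\neq0$ and $v\in V^{\rm st}$.

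\begin{lm}\label{lm:open}
The scheme $\Gamma_1$ lies over $\widetilde G$ and is isomorphic to
$$
\{(g,s,v,u)\in\widetilde G\times V^{\rm st}\times V^*\mid u(\g gv)=0\}.
$$
It is smooth and irreducible of dimension $2n+1$.
\end{lm}
\begin{proof}
Let $x\in M$ with $s(x)\neq0$, and let $(v,p)\in E_x$ with $v\in V^{\rm st}$. In the classical topology, there are sequences $(g_k,s_k)\to x$ and $v_k\to v$ such that $g_kv_k\to p/s(x)$. Every invariant polynomial takes the same value at $p/s(x)$ as at $v$. Since $v\in V^{\rm st}$, this implies that $p/s(x)\in Gv$. The action of $G$ on $V^{\rm st}$ is proper \cite[Corollary 2.5]{MFK}, so a subsequence of $(g_k)$ converges in $G$. Hence $x\in\widetilde G$.

Over $\widetilde G$ we have $\mu=u(gv)\,ds+s\,u(dg\cdot v)$, so the equations $\bar\mu=0$ read $u(\g gv)=0$. For $v\in V^{\rm st}$, these are $d$ independent linear equations in $u$.
\end{proof}

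\begin{lm}\label{lm:boundary}
The closed set $\pi(\Gamma_0)$ has dimension at most $2n$. Moreover, for general $v\in V$, every point of $\pi(\Gamma_0)$ of the form $(0,v,0,\xi,u)$ has $\xi=0$.
\end{lm}
\begin{proof}
Consider a point of $\Gamma_0$, lying over a point $x$ in an orbit $M'\subseteq M$. The image of $\mu$ in the logarithmic cotangent space at $x$ equals $c\,ds/s$ for some scalar $c$. Choose a component of $D$ through $x$ on which $s$ vanishes. The residue of $ds/s$ along this component is positive. The residue of $\mu$ is zero, because $\mu$ is an ordinary cotangent vector. So $c=0$. The vector fields of the group action are logarithmic, and it follows that $\mu$ vanishes on $T_xM'$.

Hence $\theta$ pulls back to zero on every smooth subvariety of $\Gamma_0$ that lies over a single orbit. There are finitely many orbits, so each irreducible subvariety $B$ of $\pi(\Gamma_0)$ is dominated by such a subvariety. By generic smoothness, $\theta$ vanishes on the smooth locus of $B$. As $d\theta$ is a symplectic form on the $4n$-dimensional hyperplane $s=0$ of $A$, we find that $\dim B\leq2n$.

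Now let $B$ be a component of $\pi(\Gamma_0)\cap\{p=0\}$ that dominates $V$ via $v$. Then $\xi(dv)=0$ on $B$, while $dv$ is surjective at a general point of $B$. So $\xi=0$ on $B$.
\end{proof}

For a closed orbit $O$, let $\widehat N_O\subseteq\CC\times V\times V^*$ be the closure of
$$
\{(s,sp,u)\mid s\neq0,\ (p,u)\in N_O\}.
$$
Give $\CC\times V$ weight $\tau$ and give $V^*$ weight $z$. Since $N_O$ is stable under scaling $u$, the variety $\widehat N_O\times\CC$ is the affine bi-cone over the closure of $N_O$ in $\PP^n\times\PP^n$. So the equivariant class of $\widehat N_O$ is $\sum_jb_j(O)\tau^{n-j}z^j$.

\begin{lm}\label{lm:global}
For a general orbit $O=Gv$, we have
$$
P(0,0,\tau,z)=\#H\cdot h^n\sum_jb_j(O)\tau^{n-j}z^j.
$$
\end{lm}
\begin{proof}
We work equivariantly with respect to the subtorus $\CC^*\times\CC^*$, which does not move $v$, and we restrict all spaces to the open set where $v\in V^{\rm st}$.

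The class $c_d(Q)\cap[F]$ is the push-forward of the localised top Chern class of $\bar\mu$, which is a class of dimension $2n+1$ on $\Gamma$ \cite[Section 14.1]{Ful}. By Lemma~\ref{lm:open}, the restriction of the latter class to $\Gamma_1$ is $[\Gamma_1]$. So it differs from $[\overline{\Gamma_1}]$ by a class of dimension $2n+1$ on $\Gamma_0$. Equivariant Chow groups vanish above the dimension of the space. By Lemma~\ref{lm:boundary}, the difference is therefore killed by $\pi_*$, and we obtain
$$
P(0,0,\tau,z)[A]=\pi_*[\overline{\Gamma_1}].
$$
Now restrict to the fibre $A_v$ over a general $v$. We find that $P(0,0,\tau,z)$ is the class in $A_v$ of the cycle $\pi_*[\overline{\Gamma_{1,v}}]$, where
$$
\Gamma_{1,v}=\{(g,s,u)\in\widetilde G\times V^*\mid u(\g gv)=0\}.
$$

Let $\Lambda$ be the support of this cycle, and let $\rho\colon A_v\to\CC\times V\times V^*$ be the projection that forgets $\xi$. By Lemma~\ref{lm:boundary}, we have $\Lambda\cap\rho^{-1}(0)=\{0\}$. The diagonal subgroup of $\CC^*\times\CC^*$ acts on $A_v$ with positive weights and preserves $\Lambda$. So $\rho$ is finite on $\Lambda$. Scaling $\xi$ to zero then gives an equivariant rational equivalence between $[\Lambda]$ and the cycle $\rho_*[\Lambda]$ placed in the subspace $\xi=0$. This subspace has class $h^n$. Finally, $\rho\circ\pi$ sends $(g,s,u)$ to $(s,sgv,u)$, so it maps $\Gamma_{1,v}$ dominantly to $\widehat N_O$ with degree $\#H$.
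\end{proof}

\begin{proof}[Proof of the Main Theorem]
Since $P$ is a polynomial, Lemma~\ref{lm:local} shows that $Z_{G,V}$ is regular at $(0,0,z)$ for $z\neq-1$, with value $P(0,0,1,z)/(1+z)^n$. By Lemma~\ref{lm:global}, this value is $\#H\sum_jb_j(O)z^j$.
\end{proof}

\section{Proof of the transfer principle}\label{sec:transfer}

In this section $V$ is orthogonal and is identified with $V^*$. Let $O=Gu$ be a general orbit, let $e=\dim O<n$, and write $b_j=b_j(O)$. We will match the ED critical points on $X$ for $u$ with the common normals of $O$ and $Y$.

Let $\Phi\subseteq\PP^n\times(\PP^n)^*$ be the variety of incident points and hyperplanes. It has dimension $2n-1$ and is homogeneous under $\PGL_{n+1}$. For distinct $p,y\in V$, let $\varphi(p,y)\in\Phi$ consist of the point $y$ and the hyperplane $y+(p-y)^\perp$. If $y$ is a smooth point of $Y$, then $\varphi(p,y)\in\Con(aY_0)$ means that $p-y\perp T_yY$. We use Kleiman's transversality theorem \cite{Kle} throughout.

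Let $O_\infty\subseteq V$ be the affine cone, including $0$, over the points at infinity of $O$. It has dimension $e$. Put
$$
N_\infty=\{(p,y)\mid(0,p,y)\in\widehat N_O\}\subseteq O_\infty\times V.
$$
This set has pure dimension $n$ and is stable under scaling $p$ and $y$ separately.

\begin{lm}\label{lm:infinity}
We have $\langle p|y\rangle=0$ on $N_\infty$. The set of $(p,y)\in N_\infty$ with $\langle y|y\rangle=0$ and $y\notin O_\infty$ has dimension at most $n-1$.
\end{lm}
\begin{proof}
On $\widehat N_O$ we have $s\langle y|dp\rangle=\langle y|p\rangle ds$. Pass to the normalisation. Near a general point of any component of the divisor $s=0$, choose a local analytic coordinate $t$ with $s=t^c$. Then $t\langle y|dp\rangle=c\langle y|p\rangle dt$. So $\langle y|p\rangle$ is divisible by $t$, and $\langle y|dp\rangle$ is a multiple of $dt$. Hence both vanish on $N_\infty$. In particular, the components of $N_\infty$ are Lagrangian.

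Suppose that $\langle y|y\rangle$ vanishes on a component. Then that component is stable under the Hamiltonian flow $(p,y)\mapsto(p+ty,y)$. So its points satisfy $p+ty\in O_\infty$ for all $t$, and therefore $y\in O_\infty$.
\end{proof}

\begin{lm}\label{lm:planes}
Let $L\subseteq V$ be a general affine subspace of dimension $k<n-e$, and let $L_0$ be the parallel linear subspace. Then there are exactly $b_0+\dots+b_k$ pairs $(p,y)\in N_O$ with $y\in L$ and $p-y\perp L_0$.
\end{lm}
\begin{proof}
As $L$ misses $O$, the pairs in question form the preimage of $\Con(\overline L)$ in $N_O$ under $\varphi$. By Kleiman's theorem, they are transversal solutions of the given equations. By the same theorem, the closure $B$ of $N_O\cap(V\times L)$ in $\PP^n\times\PP^n$ has class $\sum_{j\leq k}b_j[\PP^j\times\PP^{k-j}]$.

The affine bi-cone over $B$, with coordinates $(s,p;t,y)$, therefore defines a subvariety of $\PP^{2n+1}$ of dimension $k+1$ and degree $b_0+\dots+b_k$. Intersect it with the linear space of codimension $k+1$ given by $s=t$ and $p-y\perp L_0$. The intersection points with $s\neq0$ are the pairs that we want to count. By B\'ezout's theorem, it remains to exclude intersection points with $s=t=0$.

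We use the following observation. Given two perpendicular lines $l,l'$ through the origin of $V$, the subspaces $L'$ of a fixed dimension with $l\subseteq L'\subseteq(l')^\perp$ form a subset of the Grassmannian that is empty or has codimension $n-1$. So if $(l,l')$ runs through a family of dimension at most $n-2$, then a general $L'$ satisfies these inclusions for no member of the family.

Let $(0,p;0,y)$ be an intersection point. Then $y\in L_0$. If $p=0$, then $y\in L_0\cap L_0^\perp=\{0\}$, which is impossible.

Suppose that $p$ and $y$ are both non-zero. Then $(p,y)\in N_\infty$ and $\langle y|y\rangle=\langle p|y\rangle=0$. Since $L_0\cap O_\infty=\{0\}$, we have $y\notin O_\infty$, and in particular $p\neq y$. By Lemma~\ref{lm:infinity}, the lines $\CC y$ and $\CC(p-y)$ belong to a family of dimension at most $n-2$ that does not depend on $L$. This contradicts the observation for $L'=L_0$.

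Finally, suppose that $p\neq0$ and $y=0$. Then $p\perp L_0$, and $(0:p)$ lies in the first projection of $B$. Since $0\notin L$, there is a non-zero vector $y'$ in the linear span $L_1$ of $L$ with $(p,y')\in N_\infty$. The lines $\CC y'$ and $\CC p$ are perpendicular and again belong to a fixed family of dimension at most $n-2$. Either $y'\in L_0\subseteq p^\perp$, or $y'\in L_1=L_0+\CC y'\subseteq p^\perp$. Both cases contradict the observation.
\end{proof}

For $a\in\PGL_{n+1}$, define
$$
I_a=\{(p,y)\in V\times V^{\rm pr}\mid p\neq y,\ p\perp\g y,\ \varphi(p,y)\in\Con(aY_0)\}.
$$

\begin{lm}\label{lm:count}
For general $(a,u)$, the number of pairs $(p,y)\in I_a$ with $p\in Gu$ equals $\sum_k\delta_k(Y_0)(b_0+\dots+b_k)$.
\end{lm}
\begin{proof}
The assertion is a constructible condition on $(a,u)$, so we may first fix a general $u$. The conditions $y\in V^{\rm pr}$ and $y\neq p$ define a dense open subset of $N_O$. Indeed, the fibre of $N_O$ over $p$ is a non-zero vector space that contains the point $p\in V^{\rm pr}$. Choose a compactification $N'$ of this open subset to which $\varphi$ extends. By \eqref{eq:sym} and Kleiman's theorem, for general $a$ the number in question is the intersection number $\varphi_*[N']\cdot[\Con(Y_0)]$ in $\Phi$.

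As $\Phi$ is a $\PP^{n-1}$-bundle over $\PP^n$, its Chow group in dimension $n-1$ is free of rank $n$. The conormal varieties $\Con(\PP^k)=\PP^k\times\PP^{n-1-k}$ with $0\leq k<n$ have independent classes in $\PP^n\times(\PP^n)^*$. So $[\Con(Y_0)]=\sum_{k\leq m}\delta_k(Y_0)[\Con(\PP^k)]$ holds in $\Phi$. Now apply Lemma~\ref{lm:planes}.
\end{proof}

\begin{lm}\label{lm:generic}
For general $a$, the following holds for every dense open subset $Y'$ of $Y$: if $u$ is general, then all pairs $(p,y)\in I_a$ with $p\in Gu$ have $y\in Y'$.
\end{lm}
\begin{proof}
The pairs $(p,y)$ with $y\in V^{\rm pr}$, $p\neq y$ and $p\perp\g y$ form an irreducible variety $B$ of dimension $2n-e$. The total space $I$ of the family $(I_a)_a$ is a bundle over $B\times\Con(Y_0)$ whose fibre is the stabiliser in $\PGL_{n+1}$ of a point of $\Phi$. So $I$ is irreducible of dimension $\dim\PGL_{n+1}+n-e$.

Consider the open subset of $I$ where $y$ is a smooth point of $aY_0$ whose tangent space meets $\g y$ only in $0$. It is non-empty because $m+e<n$. So for general $a$, its complement meets $I_a$ in dimension less than $n-e$. On the open subset itself, the fibres of $I_a\to Y$ have dimension $n-e-m$. Hence the pairs in $I_a$ with $y\notin Y'$ form a set of dimension less than $n-e$. The orbits of their first coordinates sweep out a set of dimension less than $n$.
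\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:transfer}]
The pairs of distinct points of $V$ that lie in a common orbit form a set of dimension at most $n+e$. The group $\PGL_{n+1}$ is transitive on pairs of distinct points. So for general $a$, this set meets $Y\times Y$ in dimension at most $2m+e-n<m$.

Combining this with generic smoothness of the equivariant map $G\times Y\to X$, we find a dense open subset $Y'$ of $Y\cap V^{\rm pr}$ such that each $y\in Y'$ is a smooth point of both $Y$ and $X$ and satisfies
$$
Gy\cap Y=\{y\}\qquad\text{and}\qquad T_yX=\g y+T_yY.
$$
Let $u$ be general. Then $u\notin X$, and all ED critical points on $X$ for $u$ lie in $GY'$, since the normal spaces at the remaining smooth points sweep out a set of dimension less than $n$.

Take a pair $(p,y)\in I_a$ with $p\in Gu$. By Lemma~\ref{lm:generic}, we have $y\in Y'$. Choose $g$ with $gp=u$. Since $p-y\perp\g y+T_yY$, the point $gy$ is ED critical on $X$ for $u$. It does not depend on the choice of $g$, because $G_p$ fixes $y\in(\g p)^\perp$ by Proposition~\ref{prop:luna}.

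Every ED critical point $gy\in GY'$ arises in this way, namely from the pair $(g^{-1}u,y)$. Moreover, the point $gy$ determines $y$ and the coset $gG_y$. It therefore determines $p=g^{-1}u$, because $G_y$ fixes $p\in(\g y)^\perp$. So the ED critical points are in bijection with the pairs counted in Lemma~\ref{lm:count}.
\end{proof}

\section{Evaluating the formula}\label{sec:eval}

Large representations have many regions, but few of them contribute.

\begin{lm}\label{lm:truncate}
If $\#J(R)>d$, then $\CT(R)=0$. For $z=0$, it suffices that $\#J(R)>d/2$.
\end{lm}
\begin{proof}
Among $r+1$ independent linear forms on $\lt\oplus\CC$, at most $r$ vanish at $(0,1)$. Triangulating $\widehat R$, we see that $\Omega_R(\eps\nu)$ has a pole of order at most $r$ in $\eps$. The roots contribute a pole of order $d-r$. Each element of $J(R)$ contributes a factor $\eps$, and a factor $\eps^2$ when $z=0$.
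\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:group}]
Take $k>\max(n,d)$. A general $v\in V^{\oplus k}$ is a surjection $\CC^k\to V$, so its stabiliser is trivial. Composition with $v$ is a linear embedding $\End(V)\to V^{\oplus k}$ that maps $G$ onto $Gv$. Hence the ED degree of $G$, which is $b_0(G)$, equals $b_0(Gv)$. Apply the Main Theorem to $V^{\oplus k}$. Every region other than $R_0$ has $\#J(R)\geq k>d$, so Lemma~\ref{lm:truncate} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
Let $\lambda=\sum_{i\in I}a_i\varpi_i$ and write the weights as $\lambda-\beta$. Let $\mathcal B$ be the multiset of those $\beta$ that have height at most $d$. It does not depend on the $a_i$, because for $i\in I$ the defining relation $f_i^{a_i+1}v_\lambda=0$ has height greater than $d$.

Every weight is joined to $\lambda$ by a chain of weights whose successive differences are simple roots. So if $\#J(R)\leq d$, then $J(R)$ corresponds to a subset $J$ of $\mathcal B$ without elements of height $d$. For the same reason, the inequalities for $R$ coming from weights outside $\mathcal B$ are redundant. After the unimodular substitution $m'=\lambda(\nu)-m$, the cone $\widehat R$ is thus the intersection of
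$$
\sigma_J=\{(\nu,m')\in C\times\RR\mid\beta(\nu)\leq m'\text{ for }\beta\in J,\ \beta(\nu)\geq m'\text{ for }\beta\in\mathcal B\setminus J\}
$$
with the half-space $m'\leq\lambda(\nu)$. This last inequality is redundant as well. Indeed, for $i\in I$ we have $d\alpha_i\in\mathcal B\setminus J$, and $d\alpha_i\leq2d\varpi_i\leq\lambda$ on $C$.

The same reasoning shows that every $J\subseteq\mathcal B$ with $\#J\leq d$ and $\sigma_J$ full-dimensional comes from a region. So the regions that can contribute are indexed by a set independent of the $a_i$, and
$$
\Omega_R(\nu)=\Omega_{\sigma_J}(\nu,\lambda(\nu)-1),
$$
where the cone $\sigma_J$ is independent of the $a_i$ too. It follows that $\eps^dZ_R(\eps\eta,\eps\zeta,z)$ is a fixed power series in $\eps$ and the products $\eps a_i$. Its coefficient of $\eps^d$ is a polynomial of degree at most $d$ in the $a_i$. This holds for every $z\neq-1$, so the Main Theorem and interpolation in $z$ give the result.
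\end{proof}

\section{Examples}\label{sec:examples}

In each family below, at least one member can be checked against an independent result.

\subsection{Tori}

Let $G$ be a torus whose weight polytope $\Delta$ contains $0$ in its interior. There are no roots and all $\Omega_R$ are regular at $0$. So only the region with $J(R)=\emptyset$ contributes. It is the polar of $\Delta$, and hence
$$
Z_{G,V}(0,0,z)=r!\vol(\Delta)(1+z)^r.
$$
At $z=0$, this is Kouchnirenko's count \cite{Kou}.

\subsection{Adjoint representations}

For connected semisimple $G$ and $V=\g$, we have $H=T$, $V_0=\lt$ and $G_0=W$. Theorem~\ref{thm:orbit} gives the ED degree $\#W$, as in \cite[Section 5]{BD}.

\subsection{Representations of $\SO_3$}

Let $\ell\nu$ be the largest weight of $V$, and put $h=1+z$. Repeating the computation of Section~\ref{sec:interlude} with the variable $z$ gives
$$
\CT(R_0)=4\ell h(2\ell^2h^2-2\ell h+1).
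$$
A region with $\#J(R)\geq2$ does not contribute. Indeed, the sum over $w'$ removes the pole in $\zeta$, and the result vanishes at $\eta=0$.

So if the largest weight has multiplicity at least two, then $Z_{G,V}(0,0,z)=\CT(R_0)$. At $z=0$ and for $\ell=1,2,3,4$, we obtain $4$, $40$, $156$ and $400$. These are the ED degrees found experimentally in \cite[Section 3]{BaD}, in accordance with Theorem~\ref{thm:group}.

If the largest weight has multiplicity one and $\ell\geq2$, then we must add
$$
\CT(R_1)=-4\ell h\bigl(\ell h+z((3\ell-1)h-1)\bigr),
$$
and the sum simplifies to
$$
Z_{G,V}(0,0,z)=2\ell(2\ell-1)(2\ell-2)(1+z)^3.
$$
For instance, a general orbit of ternary cubics has bidegrees $120,360,360,120$. By Theorem~\ref{thm:transfer}, rotating a general affine line or plane of ternary cubics produces a variety of ED degree $480$ or $840$, respectively.

\subsection{Quaternary forms}

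Let $\SO_4$ act on forms of degree $\ell\geq2$ in four variables, and set $z=0$. The positive roots $\alpha_1,\alpha_2$ span a sublattice of index $2$ in $X(T)$. The largest weight is $\lambda=c(\alpha_1+\alpha_2)$ with $c=\ell/2$.

By Lemma~\ref{lm:truncate}, only regions with $\#J(R)\leq3$ matter. Those with $\#J(R)=3$ have at most one facet on a wall of $C$, so $\Omega_R$ has a pole of order at most one and they do not contribute either. With $q=1-\lambda$, the four remaining regions are as follows.
$$
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c}
J(R)&2/\Omega_R&\CT(R)/32\\\hline
\emptyset&\alpha_1\alpha_2q&80c^6-80c^5+40c^4-12c^3+2c^2\\
\lambda&-q(q+\alpha_1)(q+\alpha_2)&-4c^4-18c^2(2c-1)^2\\
\lambda,\lambda-\alpha_1&-(q+\alpha_1)(q+2\alpha_1)(q+\alpha_2)&-c^2(2c-1)^2\\
\lambda,\lambda-\alpha_2&-(q+\alpha_2)(q+2\alpha_2)(q+\alpha_1)&-c^2(2c-1)^2
\end{array}
$$
So the Procrustes problem for two general quaternary forms of degree $\ell$ has
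$$
8\ell^2(\ell-1)(5\ell^3-5\ell^2-16\ell+18)
$$
critical points on $\SO_4$. For cubics, this number is $8640$. For $\ell=2$ it is $192$, and dividing by the order $8$ of the stabiliser gives the ED degree $4!$ from \cite[Section 3]{BD}.

\end{document}
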